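\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\newcommand{\N}{\mathcal N}
\newcommand{\oo}{\mathcal O}
\newcommand{\calS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\sgn}{sgn}

\title{Defining arithmetic in the Nottingham group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study first-order definability in the group
$$
\N(k)=\{t+a_2t^2+a_3t^3+\cdots : a_i\in k\}
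$$
of power series under substitution, where $k$ is a field of characteristic
different from $2$. We show that addition and multiplication of power series
can be defined from substitution alone. For odd $q$ we deduce that the
Nottingham group $\N(\F_q)$ is bi-interpretable with second-order arithmetic,
and that a single first-order sentence distinguishes it from every other
profinite group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be a field, let $\oo=k[[t]]$ and $K=k((t))$, and let $v$ be the
$t$-adic valuation. We regard $\N=\N(k)$ as the group of continuous
$k$-automorphisms $g$ of $K$ such that $gt\in t+t^2\oo$. If $k$ is finite of
characteristic $p$, then $\N$ is a finitely generated pro-$p$ group, known as
the Nottingham group.

\begin{question}\label{q1}
Which subsets of $\N^r$ are first-order definable in the language of groups?
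\end{question}

\begin{question}\label{q2}
What is the degree of unsolvability of the first-order theory of $\N(\F_q)$?
\end{question}

\begin{question}\label{q3}
Is $\N(\F_q)$ finitely axiomatizable among profinite groups?
\end{question}

We answer all three questions for finite fields of odd order, and the first
also for fields of characteristic zero. Our proofs do not cover
characteristic $2$.

\subsection{The language of groups}
Formulas are built from equations between group words, and quantifiers range
over elements of the group. In particular the language does not mention the
topology. \emph{Definable} will mean definable with parameters. An
\emph{interpretation} of one structure in another presents it as the quotient
of a definable set by a definable equivalence relation, with definable
operations. Two structures are \emph{bi-interpretable} if each is interpreted
in the other in such a way that the resulting isomorphism from each
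structure to its own internal copy is definable.

\begin{definition}[\cite{NST}]
A profinite group $G$ is \emph{finitely axiomatizable among profinite groups}
if there is a first-order sentence whose profinite models are exactly the
profinite groups isomorphic to $G$.
\end{definition}

\subsection{Brief history}
The groups $\N(k)$ were first studied by S.~Jennings \cite{Jen}; see
\cite{Cam2} for a survey of the case of finite $k$. R.~Camina \cite{Cam1}
proved that $\N(\F_p)$ contains every countably based pro-$p$ group. Hence it
is not linear over any field. It also follows that its universal theory is
that of the class of finite $p$-groups, so the bare question of decidability
belongs with O.~Kharlampovich's work on finite nilpotent groups \cite{Kha}.
That reduction does not answer any of the questions above.

M.~Jarden and A.~Lubotzky \cite{JL} showed that a finitely generated
profinite group is determined among profinite groups by its whole first-order
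theory. There are uncountably many such groups, so one sentence is usually
not enough. A.~Nies, D.~Segal and K.~Tent \cite{NST} raised the problem of
finding the groups for which it is enough, and treated classes of $p$-adic
analytic groups and of linear groups over complete local rings. For linear
groups one recovers the ring from commutators of root subgroups, following
A.~Mal'cev \cite{Mal}; see \cite{ST} for Chevalley groups. That construction
is not available in the Nottingham group, and as far as we know Questions
\ref{q1}--\ref{q3} have not been answered for any $q$.

\subsection{Main results}
Let $\tau_1,\tau_2\in\N$ be given by $\tau_it=t+t^{i+1}$. The following
theorem is proved in \S\ref{sec:ring}.

\begin{theorem}\label{thm:ring}
Suppose $\operatorname{char}k\ne2$. For every $P\in\Z[T_0,\ldots,T_r]$, the set
$$
\{(g_1,\ldots,g_r)\in\N^r : P(t,g_1t,\ldots,g_rt)=0\}
$$
is definable in the group $\N$ with parameters $\tau_1,\tau_2$.
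\end{theorem}

\begin{definition}
Let $\calS_k$ be the structure with three sorts: $(\Z_{>0},+,\times)$, the
field $k$, and the set of all sequences $\Z_{>0}\to k$, together with the
evaluation map. For finite $k$ this is the standard model of second-order
arithmetic, up to notation.
\end{definition}

\begin{theorem}\label{thm:bi}
If $k$ is finite of odd order, or has characteristic zero, then $\N(k)$ is
bi-interpretable with $\calS_k$.
\end{theorem}

\begin{theorem}\label{thm:fa}
Let $q$ be an odd prime power. Then $\N(\F_q)$ is finitely axiomatizable among
profinite groups. Its first-order theory, without parameters, is many-one
equivalent to true second-order arithmetic.
\end{theorem}

These are proved in \S\ref{sec:bi} and \S\ref{sec:fa}.

\begin{corollary}
\begin{enumerate}
\item For odd $q$, a subset of $\N(\F_q)^r$ is definable if and only if it is
projective in the sense of descriptive set theory. In particular all closed
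subgroups and all countable subgroups are definable.
\item The convergent series form a definable subgroup of $\N(\mathbb R)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:bi} and its proof, a set is definable in $\N(k)$ exactly
when the corresponding set of coefficient sequences is definable in
$\calS_k$. For finite $k$ these are the projective sets. The condition
$\exists C\,\forall n\ (|a_n|\le C^n)$ is expressible in $\calS_{\mathbb R}$.
\end{proof}

\subsection{Using congruences}
Modulo the square of a congruence level, the group law becomes addition. A
universal quantifier over levels can then turn congruences into equalities.
For unit groups of rings of algebraic integers this technique appears in
\cite{MRS}. In $\N$ the linearized objects are vector fields, and commutators
become Lie brackets. An identity familiar from the work of Yu.~Razmyslov
\cite{Raz} says that a certain Lie polynomial in vector fields acts as
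multiplication by a function. The corresponding group word lets us compute
with functions to any prescribed precision.

\section{First-order passage from commutators to depths}

From now on $\operatorname{char}k\neq2$. Write $\bar n$ for the image in $k$ of
an integer $n$, and $[g,h]=ghg^{-1}h^{-1}$.

\begin{definition}
For $g\in\N$ and $n\ge1$ put
$$
\lambda(g):=gt/t-1,\qquad d(g):=v(\lambda(g)),\qquad
\N_n:=\{g\in\N : d(g)\ge n\}.
$$
We call $d(g)$ the \emph{depth} of $g$. Let $\theta=t\,d/dt$, and for
$a,b\in K$ put $\{a,b\}:=a\,\theta b-b\,\theta a$. For $a,b\in K^\times$ and
$m\ge1$, write $a\sim_m b$ if $a/b\in1+t^m\oo$.
\end{definition}

The map $\lambda:\N\to t\oo$ is a bijection. The subgroup $\N_n$ is normal,
being the kernel of the action on $\oo/t^{n+1}\oo$, and
$\N=\varprojlim\N/\N_n$. Note that $v(\theta f)\ge v(f)$. Directly from the
definition,
\begin{gather}
\label{eq:prod} 1+\lambda(gh)=(1+\lambda(g))(1+g\lambda(h)),\\
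\label{eq:dist} v(\lambda(g)-\lambda(h))=d(h^{-1}g).
\end{gather}

\begin{lemma}\label{le:lin}
Let $m,n\ge1$.
\begin{enumerate}
\item If $g\in\N_n$ and $f\in K$, then
$v(gf-f-\lambda(g)\theta f)\ge v(f)+2n$.
\item If $g,h\in\N_n$, then
$\lambda(gh)\equiv\lambda(g)+\lambda(h)\pmod{t^{2n}}$.
\item If $g\in\N_m$ and $h\in\N_n$, then
$\lambda([g,h])\equiv\{\lambda(g),\lambda(h)\}\pmod{t^{m+n+\min(m,n)}}$.
\item For each $g\in\N$ there is $J_g\in\oo^\times$ such that
$\lambda(gug^{-1})\sim_{d(u)}J_g\cdot g\lambda(u)$ for all $u\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to check (1) for $f=t^j$, where it says that
$(1+a)^j\equiv1+ja\pmod{t^{2n}}$ for $a=\lambda(g)$. Assertion (2) follows from
(1) and \eqref{eq:prod}.

For (3), put $a=\lambda(g)$, $b=\lambda(h)$ and $r=\min(m,n)$. By
\eqref{eq:prod} and (1),
$$
(ght-hgt)/t=(1+a)(gb-b)-(1+b)(ha-a)\equiv\{a,b\}\pmod{t^{m+n+r}}.
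$$
In particular $c:=[g,h]$ lies in $\N_{m+n}$. Put $s=hgt$, so that
$cs=ght$ and $\theta s\equiv t\pmod{t^{r+1}}$. Applying (1) to $c$ and $s$
gives $(cs-s)/t\equiv\lambda(c)\pmod{t^{m+n+r}}$, as required.

For (4), put $s=g^{-1}t$. By (1),
$$
gug^{-1}t-t=g(us-s)\equiv g(\lambda(u)\theta s)\pmod{t^{2d(u)+1}},
$$
so we may take $J_g=g(\theta s)/t$.
\end{proof}

In particular, if $\lambda(g)=\alpha t^m+\cdots$ and
$\lambda(h)=\beta t^n+\cdots$, then
\begin{equation}\label{eq:lead}
\lambda([g,h])\equiv(n-m)\alpha\beta\,t^{m+n}\pmod{t^{m+n+1}}.
\end{equation}

The next lemma is a bounded-width form of a standard calculation of normal
closures (compare \cite{Cam2}, \cite{Klo}). Put
$$
\Pi(g):=\{[g,x]\,[[g,y],z] : x,y,z\in\N\},\qquad
n^*:=\begin{cases}n+2&\text{if $\bar n=1$,}\\ n+1&\text{otherwise.}\end{cases}
$$

\begin{lemma}\label{le:width}
If $d(g)=n<\infty$, then $\Pi(g)=\N_{n^*}$.
\end{lemma}

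\begin{proof}
The inclusion $\Pi(g)\subset\N_{n^*}$ follows from \eqref{eq:lead}. Put
$j=n^*-n\in\{1,2\}$. Then $j$ and $n$ have distinct images in $k$. Fix $y$ of
depth $j$, so that $g_1:=g$ and $g_2:=[g,y]$ have depths $n_1=n$ and $n_2=n^*$.

For every $r\ge n^*$ there is $i\in\{1,2\}$ such that $r>n_i$ and $r-2n_i$ is
nonzero in $k$. Indeed, for $r=n^*$ we take $i=1$, and for $r>n^*$ we use that
$2n_2-2n_1=2j$ is nonzero in $k$. For this $i$, by \eqref{eq:lead}, the
elements $[g_i,w]$ with $w\in\N_{r-n_i}$ represent all classes of
$\N_r/\N_{r+1}$.

Let $u\in\N_{n^*}$, and suppose $u\equiv[g_1,x_1][g_2,x_2]\pmod{\N_r}$. This
holds for $r=n^*$ with $x_1=x_2=1$. We have
$[g_i,x_iw]=[g_i,x_i]\cdot x_i[g_i,w]x_i^{-1}$, and $\N_r/\N_{r+1}$ is central
in $\N/\N_{r+1}$. So replacing $x_i$ by $x_iw$, for a suitable
$w\in\N_{r-n_i}$, makes the congruence hold modulo $\N_{r+1}$. As
$r\to\infty$ the elements $x_1,x_2$ converge, and $u\in\Pi(g)$.
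\end{proof}

\begin{proposition}\label{prop:depth}
The relations $d(g)\le d(h)$ and $d(g)+d(h)=d(l)$ are definable with
parameters $\tau_1,\tau_2$.
\end{proposition}

\begin{proof}
The subgroup $\N_4=\Pi([\tau_1,\tau_2])$ is definable, and hence so is
$\N_2=\{g : [g,\tau_2]\in\N_4\}$. Put
$\Pi'(g):=\bigcup_{x\in\N_2}\Pi([g,x])$. If $d(g)=n<\infty$, then
\eqref{eq:lead} and Lemma \ref{le:width} give $\Pi'(g)=\N_{n'}$, where
$n'=(n+3)^*$ if $\bar n=2$ and $n'=(n+2)^*$ otherwise.

Both $n^*$ and $n'$ are nondecreasing functions of $n$. If $\bar n\ne1$, then
$n^*<(n+1)^*$. If $\bar n=1$, then $n'=n+3<(n+1)'$. Since also
$\Pi(1)=\Pi'(1)=\{1\}$, we get
$$
d(g)\le d(h)\iff\Pi(h)\subset\Pi(g)\ \text{ and }\ \Pi'(h)\subset\Pi'(g).
$$
Thus $(\Z_{>0},\le)$ is interpreted as the set of depths of nontrivial
elements, and the function
$$
\mu(m,n):=\min\{d([g,h]) : g\in\N_m,\ h\in\N_n\}
$$
is definable. We have $\mu(m,n)\ge m+n$, with equality if $\bar m\ne\bar n$.
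Therefore $m+n=\min\{\mu(m,n),\mu(m,n+1)-1\}$.
\end{proof}

We may now use variables ranging over $(\Z_{>0},+,\le)$ in our formulas. By
\eqref{eq:dist}, for $u,w\ne1$ the relation $\lambda(u)\sim_m\lambda(w)$ is
definable in $u,w,m$, since it says that $d(w^{-1}u)\ge d(w)+m$.

\section{Defining the ring operations}\label{sec:ring}

All definitions in this section use only the parameters $\tau_1,\tau_2$. Let
$W(a_1,a_2,a_3):=\det(\theta^{j-1}a_i)_{1\le i,j\le3}$ be the Wronskian.

\begin{lemma}[Cf. \cite{Raz}]\label{le:wr}
For $a_1,a_2,a_3,b\in K$,
$$
\sum_{\pi\in S_3}\sgn(\pi)\{a_{\pi(1)},\{a_{\pi(2)},\{a_{\pi(3)},b\}\}\}
=-2\,W(a_1,a_2,a_3)\,b.
$$
\end{lemma}

\begin{proof}
Regard the left side as a differential polynomial over $\Z$. It is linear in
each of its four arguments, alternating in the $a_i$, and each of its
monomials involves three differentiations in all. Alternation forces the
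$a_i$ to be differentiated different numbers of times in each monomial. These
numbers must be $0,1,2$, and then $b$ is not differentiated. So the left side
is $cWb$ for a universal integer $c$. For the derivation $d/dx$ and the
arguments $(1,x,x^2)$ and $b=1$, the left side is $-4$ and $W=2$.
\end{proof}

\begin{definition}
A triple $\bx=(x_1,x_2,x_3)$ of nontrivial elements of $\N_m$ is
\emph{$m$-admissible} if the depths $d(x_i)$ have distinct images in $k$. We
put $W(\bx):=W(\lambda(x_1),\lambda(x_2),\lambda(x_3))$. An \emph{$m$-code} is
a pair $\bc=(\bx,\by)$ of $m$-admissible triples, and its \emph{value} is
$$
f_\bc:=W(\by)/W(\bx)\in K^\times.
$$
\end{definition}

This makes sense because
\begin{equation}\label{eq:vdm}
W(t^a,t^b,t^c)=(b-a)(c-a)(c-b)\,t^{a+b+c},
\end{equation}
so that $v(W(\bx))=\sum_id(x_i)$ for admissible $\bx$. The depths of $x_i$ and
$x_j$ are distinct in $k$ exactly when $d([x_i,x_j])=d(x_i)+d(x_j)$. Hence
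being an $m$-code is a definable condition on $(m,\bc)$, and so is any
comparison of $v(f_\bc)$ with a fixed integer.

\begin{lemma}\label{le:mult}
The following condition on $(m,\bc,g,u,w)$ is definable: $\bc$ is an $m$-code,
$u$ and $w$ are nontrivial elements of $\N_m$, and
$$
\lambda(u)\sim_m(gf_\bc)\,\lambda(w).
$$
\end{lemma}

\begin{proof}
Consider the group word
$$
S(\bx;u):=\prod_{\pi\in S_3}[x_{\pi(1)},[x_{\pi(2)},[x_{\pi(3)},u]]]^{\sgn(\pi)},
$$
with the factors in any fixed order. Let $\bx$ be $m$-admissible, let
$1\ne u\in\N_m$, and put $D=d(u)+\sum_id(x_i)$. By three applications of Lemma
\ref{le:lin}(3), each of the six commutators lies in $\N_D$, and its image
under $\lambda$ is congruent modulo $t^{D+m}$ to the corresponding iterated
bracket. By Lemma \ref{le:lin}(2) and Lemma \ref{le:wr},
$$
\lambda(S(\bx;u))\equiv-2\,W(\bx)\lambda(u)\pmod{t^{D+m}}.
$$
The right side has valuation exactly $D$, so the two sides are related by
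$\sim_m$. Consequently, for $\bc=(\bx,\by)$,
$$
\lambda(u)\sim_mf_\bc\lambda(w)\iff
\lambda(S(\bx;u))\sim_m\lambda(S(\by;w)).
$$
This settles the case $g=1$. In general, put $u'=g^{-1}ug$ and $w'=g^{-1}wg$.
Lemma \ref{le:lin}(4) gives
$\lambda(u)/\lambda(w)\sim_mg(\lambda(u')/\lambda(w'))$, so the condition is
equivalent to $\lambda(u')\sim_mf_\bc\lambda(w')$.
\end{proof}

\begin{proposition}\label{prop:poly}
Fix $P\in\Z[T_0,\ldots,T_r]$. The following condition on
$(m,\bc,g_0,\ldots,g_r)$ is definable: $\bc$ is an $m$-code, $f_\bc\in\oo$, and
$$
P(g_0f_\bc,\ldots,g_rf_\bc)\equiv0\pmod{t^m}.
$$
\end{proposition}

\begin{proof}
Write $P=\sum_jn_jM_j$, with integers $n_j$ and monomials $M_j$. Choose $w$ of
depth $m$. For each monomial $M_j=T_{i_1}\cdots T_{i_s}$, choose nontrivial
elements $w_0=w,w_1,\ldots,w_s$ of $\N_m$ with
$$
\lambda(w_l)\sim_m(g_{i_l}f_\bc)\,\lambda(w_{l-1})\qquad(1\le l\le s),
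$$
and put $u_j=w_s$. Such choices exist because $\lambda(\N_m)=t^m\oo$, and Lemma
\ref{le:mult} describes them by a formula. For any such choices, Lemma
\ref{le:lin}(2) gives
$$
\lambda\Bigl(\prod_ju_j^{n_j}\Bigr)\equiv
P(g_0f_\bc,\ldots,g_rf_\bc)\,\lambda(w)\pmod{t^{2m}}.
$$
So the required congruence holds if and only if there are choices for which
$\prod_ju_j^{n_j}\in\N_{2m}$.
\end{proof}

It remains to recognize codes whose values approximate a known function. Put
$e=3$ if $\operatorname{char}k=3$ and $e=1$ otherwise, and let $X=t^e$. In both
cases $\tau_iX=X+X^{i+1}$.

\begin{definition}
An $m$-code with value $f$ is \emph{normalized} if $v(f)=e$ and
$$
\tau_1f\equiv f+f^2,\qquad\tau_2f\equiv f+f^3\pmod{t^m}.
$$
\end{definition}

This condition is definable by Proposition \ref{prop:poly}.

\begin{lemma}\label{le:norm}
\begin{enumerate}
\item For every $m$ there is a normalized $m$-code with value $X$.
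\item If $m\ge9$, the value $f$ of any normalized $m$-code satisfies
$v(f-X)\ge m-9$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let the images of $\bx$ under $\lambda$ be $(t^m,t^{m+1},t^{m+2})$.
Let those of $\by$ be $(t^{m+1},t^{m+2},t^{m+3})$ if $e=3$, and
$(t^m,t^{m+1},t^{m+3}/3)$ if $e=1$. Then apply \eqref{eq:vdm}.

For (2), we first note that $f\in k((X))$. Indeed, in characteristic $3$ we
have $\theta^3=\theta$, so
$\theta W(a_1,a_2,a_3)=\det(a_i,\theta a_i,\theta^3a_i)=0$, and the kernel of
$\theta$ is $k((t^3))$.

Put $n=\lfloor m/e\rfloor\ge3$, and write $f=cX+\cdots$ with $c\neq0$.
Comparing coefficients of $X^2$ in $\tau_1f\equiv f+f^2$ gives $c=c^2$, so
$c=1$. Hence $f=\phi X$ for an element $\phi$ of the group $\N(k)$ formed with
the variable $X$. We work in that group, where the restrictions of
$\tau_1,\tau_2$ have depths $1$ and $2$. The normalization says that
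$\tau_i\phi X\equiv\phi\tau_iX\pmod{X^n}$, so $d([\tau_i,\phi])\ge n-1$ for
$i=1,2$. If $\phi\ne1$, then \eqref{eq:lead} gives
$d([\tau_i,\phi])=d(\phi)+i$ for at least one $i$. Thus $d(\phi)\ge n-3$ in all
cases, and $v(f-X)\ge e(n-2)\ge m-9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
By Proposition \ref{prop:poly}, the following condition on $g_1,\ldots,g_r$ is
definable:
\begin{quote}
for every $m$ there is a normalized $m$-code whose value $f$ satisfies
$P(f,g_1f,\ldots,g_rf)\equiv0\pmod{t^m}$.
\end{quote}
If $P(X,g_1X,\ldots,g_rX)=0$, the condition holds by Lemma \ref{le:norm}(1).
Conversely, if it holds, then Lemma \ref{le:norm}(2) shows that
$P(X,g_1X,\ldots,g_rX)$ has valuation at least $m-9$ for all $m\ge9$, and so
vanishes. Finally, since $P$ has integer coefficients,
$P(X,g_1X,\ldots,g_rX)=P(t,g_1t,\ldots,g_rt)^e$.
\end{proof}

\section{Recovering the coefficients}\label{sec:bi}

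We have
\begin{align*}
\lambda(g)+\lambda(h)=\lambda(l)&\iff gt+ht=t+lt,\\
\lambda(g)\lambda(h)=\lambda(l)&\iff(gt-t)(ht-t)=t(lt-t).
\end{align*}
So by Theorem \ref{thm:ring}, the ring operations of $t\oo$, transported by
$\lambda$, are definable in $\N$. Passing to fractions, we interpret the field
$K$ in $\N$ in such a way that $\lambda:\N\to K$ is definable. The element
$t=\lambda(\tau_1)$ and the ring $\oo=t^{-1}\lambda(\N)$ are then definable. By
\eqref{eq:prod}, so is the action of $\N$ on $K$. The derivation $\theta$ is
definable as well: by Lemma \ref{le:lin}(1), $\theta f$ is the unique $y\in K$
such that $gf-f-\lambda(g)y\in f\lambda(g)^2\oo$ for all $g$.

\begin{lemma}\label{le:mono}
The set $\{ct^m : c\in k^\times,\ m\in\Z\}$ is definable. Hence so is $k$.
\end{lemma}

\begin{proof}
We claim that $f\in K^\times$ is a monomial if and only if
\begin{equation}\label{eq:mono}
f(tA)f(tB)=f(t)f(tAB)\quad\text{for all }A,B\in1+t\oo.
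\end{equation}
This condition is definable, because $f(tA)=gf$ when $\lambda(g)=A-1$.

Monomials satisfy \eqref{eq:mono}. Suppose that $f$ satisfies it and has at
least two nonzero terms, the first two being $c_mt^m$ and $c_nt^n$. Put
$A=1+a$ and $B=1+b$, with indeterminates $a,b$. The difference of the two
sides, divided by $t^{2m}$, is an element of $\oo[[a,b]]$ that vanishes on
$t\oo\times t\oo$. Such a series is zero: a nonzero series in one variable over
$\oo$ does not vanish at $t^j$ for large $j$, and we can apply this to each
variable in turn. But the coefficient of $t^{m+n}$ in the difference is
$$
-c_mc_n(A^m-A^n)(B^m-B^n),
$$
which is nonzero in $k[[a,b]]$. This proves the claim. The nonzero constants
are the monomials of valuation zero.
\end{proof}

For finite $k$, the next proof is the Artin--Schreier argument familiar from
the undecidability of $\F_q((t))$ with a cross-section; see \cite{Che}.

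\begin{lemma}\label{le:const}
If $k$ is finite or has characteristic zero, then the map $K\to k$ that sends a
series to its constant term is definable.
\end{lemma}

\begin{proof}
It is enough to define the kernel. In characteristic zero the kernel is
$\theta K$.

Let $k$ be finite of characteristic $p$, and let $V$ be the additive group
$\{x^p-x+\theta y : x,y\in K\}$. The constant term of an element of $V$ has the
form $c^p-c$, and so has trace zero to $\F_p$. Conversely, $V$ contains the
constants of trace zero, and it contains $t\oo$ by Hensel's lemma. For
$p\nmid n$ it also contains $ct^{-np^j}$, since this is congruent modulo $V$ to
$c^{1/p^j}t^{-n}\in\theta K$. So $V$ consists of the series whose constant term
has trace zero. Hence $f$ has constant term zero if and only if $kf\subset V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bi}]
If $f=ct^m$ with $m\ge1$, the constant term of $1/((1-t)f)$ is $c^{-1}$. So by
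Lemmas \ref{le:mono} and \ref{le:const}, the map $m\mapsto t^m$ is definable on
depths. For $A\in1+t\oo$ we have $A^m=g(t^m)/t^m$, where $\lambda(g)=A-1$.
Since
$$
mn=l\iff((1+t)^m)^n=(1+t)^l,
$$
multiplication of depths is definable. The coefficient $c(g,n)$ of $t^n$ in
$\lambda(g)$ is the constant term of $t^{-n}\lambda(g)$, so it is a definable
function of $g$ and $n$. Every sequence $\Z_{>0}\to k$ equals $c(g,\cdot)$ for
exactly one $g$. This interprets $\calS_k$ in $\N$.

In the other direction, represent $g$ by the sequence $c(g,\cdot)$. In
$\calS_k$ one can code multiple sequences and make definitions by recursion, so
\eqref{eq:prod} defines the group law. This interprets $\N$ in $\calS_k$.

The isomorphism from $\N$ to its internal copy is given by $c$, and so is
definable. The isomorphism from $\calS_k$ to its internal copy sends $n$ to the
depth of $\lambda^{-1}(t^n)$, sends $a\in k$ to the fraction $at/t$, and sends
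each sequence to the group element that it represents. These maps are definable
in $\calS_k$.
\end{proof}

\section{A sentence that characterizes the Nottingham group}\label{sec:fa}

Let $k=\F_q$ with $q$ odd. Add to $\tau_1,\tau_2$ a parameter $\tau_0$ with
$\lambda(\tau_0)=\omega t$, where $\omega$ generates $k^\times$. Then every
element of $k$ is definable. We have group formulas, with these three
parameters, for the comparison, addition and multiplication of depths, and for
each of the relations $c(g,n)=a$, $a\in k$.

These formulas can be read in any group $G$, with any triple $\mathbf z$ in
place of the parameters. The sets $\Pi(g)$ also make sense in any group.

\begin{definition}
Let $\chi(\mathbf z)$ be the first-order formula stating the following.
\begin{enumerate}
\item The comparison formula defines a total preorder on $G\setminus\{1\}$. Its
set of classes $D$, with the operations defined by the formulas for addition
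and multiplication, is the positive part of a discretely ordered commutative
ring. We write $d(g)$ for the class of $g$, and put $d(1)=\infty$.
\item For $n\in D$, the set $G_n:=\{g : d(g)\ge n\}$ is a normal subgroup, and
$[G_n:G_{n+1}]=q$.
\item For $g\ne1$ we have $G_{d(g)+2}\subset\Pi(g)\subset G_{d(g)+1}$.
\item The coefficient formulas define a function $c:G\times D\to k$, and
$h^{-1}g\in G_n$ if and only if $c(g,j)=c(h,j)$ for all $j<n$.
\item The value $c(gh,n)$ is obtained from the values $c(g,j)$ and $c(h,j)$,
$j\le n$, according to \eqref{eq:prod}.
\end{enumerate}
\end{definition}

The rule in (5) is a computable function of two finite strings. We express it
by a fixed arithmetical formula, using G\"odel's coding of finite sequences. We
shall only use that this formula has its intended meaning when $D=\Z_{>0}$. By
the preceding sections, $\chi(\tau_0,\tau_1,\tau_2)$ holds in $\N$.

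\begin{proposition}\label{prop:std}
Suppose that $G$ is profinite and that $\chi(\mathbf z)$ holds in $G$. Then
$D=\Z_{>0}$, and
$$
g\longmapsto\lambda^{-1}\Bigl(\sum_{n\ge1}c(g,n)t^n\Bigr)
$$
is an isomorphism of profinite groups $G\to\N$.
\end{proposition}

\begin{proof}
By (1), $\Z_{>0}$ is an initial segment of $D$. Let $n\in\Z_{>0}$, and choose
$g_n$ with $d(g_n)=n$. The set $\Pi(g_n)$ is a continuous image of $G^3$, so it
is closed. By (2) and (3), $G_n$ is a finite union of translates of $\Pi(g_n)$.
Thus $G_n$ is closed, and since it has finite index it is open.

Put $H=\bigcap_{n\in\Z_{>0}}G_n$ and $Y=\{g\in G : H\subset\Pi(g)\}$. For each
$h$, the set $\{g : h\in\Pi(g)\}$ is the projection of a closed subset of $G^4$.
Hence $Y$ is closed. By (3) we have $g_n\in Y\cap G_n$ for all $n\in\Z_{>0}$,
so by compactness there is an element $g\in Y\cap H$. Then $g\in\Pi(g)$, which
by (3) forces $g=1$. Therefore $H\subset\Pi(1)=\{1\}$. It follows that $D$ has
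no nonstandard elements.

By (4) and (5), the map in the statement is now an injective homomorphism, and
the inverse image of $\N_n$ is $G_n$. So it is continuous. Its image is dense
by (2), and is compact, so the map is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fa}]
By Proposition \ref{prop:std}, the sentence $\exists\mathbf z\,\chi(\mathbf z)$
characterizes $\N$ among profinite groups.

Let $\psi$ be a sentence of second-order arithmetic. Translate it into a group
formula $\psi^*(\mathbf z)$ by letting number variables range over $D$ and set
variables over the sets $\{n : c(g,n)\ne0\}$. By Proposition \ref{prop:std},
for every $\mathbf z$ satisfying $\chi$ in $\N$ this gives the standard
integers together with all their subsets. So $\psi$ is true if and only if $\N$
satisfies $\exists\mathbf z\,(\chi(\mathbf z)\wedge\psi^*(\mathbf z))$. The
reduction in the other direction comes from the interpretation of $\N$ in
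$\calS_k$.
\end{proof}

In characteristic $2$, the proof of Lemma \ref{le:width} breaks down and the
right side of Lemma \ref{le:wr} vanishes. Also, in every characteristic, our
definition of the ring operations uses a universal quantifier over depths. This
leaves two questions.

\begin{question}
Do Theorems \ref{thm:bi} and \ref{thm:fa} hold for $\N(\F_q)$ when $q$ is even?
\end{question}

\begin{question}
Is there an algorithm that decides whether a finite system of group equations,
with coefficients in the abstract subgroup generated by $\tau_1$ and $\tau_2$,
has a solution in $\N(\F_p)$?
\end{question}

\end{document}
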